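\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\begin{document}
\begin{frontmatter}

\title{On Sharp Global Bounds for Jizba-Arimitsu Hybrid Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hybrid divergence, the relative version of Jizba-Arimitsu entropy, is known to induce $2q-1$ times the Fisher metric on infinitesimally close distributions. We extend this local relation to sharp inequalities for distributions at any distance. For $q\geq 1$, we determine the exact joint range of the forward and reverse hybrid divergences with the Fisher-Rao distance, and with the two hybrid divergences of any higher order. One pair of two-point distributions is extremal in all these problems at once, although hybrid divergence is not monotone under coarse-graining. We obtain in closed form the minimum of the symmetrized divergence at a given distance. Among $q\geq 1/2$, this divergence always dominates half the squared geodesic distance of its own metric if and only if $q=1$ or $q\geq 3/2$. For $1/2\leq q<1$ it can be negative, and we find its exact infimum. Sharp Cram\'er-Rao and Pinsker inequalities follow, together with a global comparison of average hybrid divergence with R\'enyi and Tsallis divergence.
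\end{abstract}

\end{frontmatter}

%======================================================================
\section{Introduction}
%======================================================================
Divergences quantify how well two probability distributions can be told apart. The divergence of Kullback and Leibler~\cite{KL} was followed by those of R\'enyi~\cite{Renyi} and Tsallis~\cite{Tsallis} and by the general class of $f$-divergences~\cite{Csiszar}. For close distributions, smooth divergences of these types reduce to a multiple of the Fisher metric~\cite{Rao}, and much work has gone into their exact relations at finite distance. Gilardoni~\cite{Gilardoni} minimized symmetric $f$-divergences at given total variation. Harremo\"es and Vajda~\cite{HV} described the joint range of two $f$-divergences, and Guntuboyina, Saha and Schiebinger~\cite{GSS} reduced problems with several constraints to an optimization over alphabets whose size grows with the number of constraints. Nishiyama~\cite{Nishiyama1,Nishiyama2} and Salazar~\cite{Salazar} found bounds attained on two points for Hellinger distance, symmetric $f$-divergences and symmetrized R\'enyi divergence. Recently, Sason~\cite{Sason} studied relative entropy under prescribed forward and reverse $\chi^2$-divergences, which determine a unique two-point pair.

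Less is known about the divergence belonging to the \emph{hybrid entropy} of Jizba and Arimitsu~\cite{JA,JK,IS}, a $q$-deformation of the Acz\'el-Dar\'oczy entropy~\cite{AD}. \c{C}ankaya and Korbel~\cite{CK} introduced this divergence and showed that its symmetrization $d_q$ induces the metric $g^q=(2q-1)g^1$, whereas R\'enyi and Tsallis divergences give $q\,g^1$. On this basis they defined average hybrid entropy (see also~\cite{Korbel}) and proposed to look for a Cram\'er-Rao bound. Their result is a second-order expansion and gives no information at finite distance. The sharp bounds listed above do not supply it either. Hybrid divergence is not a function of an $f$-divergence, and estimating it from below by R\'enyi or Tsallis divergence of the same order recovers only the factor $q$.

Our aim is to find the exact global form of the relation $g^q=(2q-1)g^1$. The central result, Eq.~(\ref{eq:main}), says that when the forward and reverse hybrid divergences of one order $r\geq1$ are prescribed, a single two-point pair maximizes the Fisher-Rao distance $\ell$ and minimizes both hybrid divergences of every higher order. It leads to the closed-form minimum~(\ref{eq:envelope}) of $d_q$, and to the inequalities $d_q\geq(2q-1)d_1\geq\frac{2q-1}{2}\ell^2$, which hold for all pairs exactly when $q=1$ or $q\geq3/2$. Section~2 collects the definitions and settles the range of positivity. Section~3 derives the extremal property and the joint ranges. Section~4 treats the symmetrized divergence, recovers the local relation and gives the Cram\'er-Rao bound. Section~5 deals with average hybrid divergence, and Section~6 concludes. The Appendix proves an elementary inequality used in Section~4.

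%======================================================================
\section{Basic properties of hybrid divergence}
%======================================================================
Throughout, $P\neq P_0$ are mutually absolutely continuous distributions on an arbitrary measurable space, with densities $p,p_0$ with respect to a measure $\mu$. Let $\nu$ be the law of $Y=\ln(p/p_0)$ under $P_0$. It is a non-degenerate probability measure with $\int e^y\ud\nu=1$, and every such measure comes from a pair, namely $P_0=\nu$, $P=e^y\nu$. All divergences below depend on the pair only through $\nu$.

\subsection{Escort means and Fisher-Rao distance}
The escort distributions proportional to $p^tp_0^{1-t}$ form a path through $P_0$ and $P$~\cite{Bercher}. Its partition function and the escort mean of $Y$ are
\begin{equation}
Z(t)=\int e^{ty}\,\ud\nu(y)\,,\qquad v(t)=\frac{1}{Z(t)}\int y\,e^{ty}\,\ud\nu(y)\,.
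\end{equation}
Let $I$ be the interval on which $\int(1+|y|)e^{ty}\ud\nu$ is finite. It contains $(0,1)$, because $Z(0)=Z(1)=1$. The functions $Z$ and $v$ are continuous on $I$ and can be differentiated under the integral in its interior. There $v=(\ln Z)'$, and $v'>0$ is the escort variance of $Y$. Moreover,
\begin{equation}\label{eq:norm}
\int_0^1 v(t)\,\ud t=0\,.
\end{equation}

The additive forms of the forward and reverse hybrid divergence are
\begin{equation}
K_q=\frac{\int p^qp_0^{1-q}\ln(p/p_0)\,\ud\mu}{\int p^qp_0^{1-q}\,\ud\mu}=v(q)\,,\qquad K_q^*=-v(1-q)\,.
\end{equation}
For $q\geq1$ we give them the value $+\infty$ if $q\notin I$, resp.\ $1-q\notin I$. Hybrid divergence itself is
\begin{equation}
\mathcal{D}_q(P\|P_0)=\varphi_q(K_q)\,,\qquad \mathcal{D}_q(P_0\|P)=\varphi_q(K_q^*)\,,\qquad \varphi_q(K)=\frac{e^{(q-1)K}-1}{q-1}\,,
\end{equation}
with $\varphi_1(K)=K$. This is the definition of Ref.~\cite{CK} with the overall sign reversed, so that $\mathcal{D}_1$ is the Kullback-Leibler divergence. Since $\varphi_q$ is strictly increasing, statements about $K_q$ translate directly to $\mathcal{D}_q$. We use the symmetrizations
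\begin{equation}
d_q=\frac{\varphi_q(K_q)+\varphi_q(K_q^*)}{2}\,,\qquad J_q=\frac{K_q+K_q^*}{2}\,,
\end{equation}
and abbreviate $m=2q-1$. Note that $d_1=J_1$.

The geodesic distance of the Fisher metric on the space of all distributions is the \emph{Fisher-Rao distance} $\ell\in(0,\pi)$. We also encode it by a number $x>0$:
\begin{equation}\label{eq:x}
\int\sqrt{p\,p_0}\,\ud\mu=Z(1/2)=\cos\frac{\ell}{2}=\frac{1}{\cosh x}\,.
\end{equation}
In this notation, the result of Ref.~\cite{CK} says that for neighboring members of a regular parametric family, to leading order,
\begin{equation}\label{eq:local}
d_q\simeq(2q-1)\,d_1\simeq\frac{2q-1}{2}\,\ell^2\,.
\end{equation}

\subsection{Relation to R\'enyi and Tsallis divergence}
For $q>1$, R\'enyi and Tsallis divergences can be written as
\begin{equation}\label{eq:renyi}
\mathcal{R}_q=\frac{\ln Z(q)}{q-1}=\frac{1}{q-1}\int_1^qK_t\,\ud t\,,\qquad \mathcal{S}_q=\varphi_q(\mathcal{R}_q)\,.
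\end{equation}
Hence $\mathcal{D}_q\geq\mathcal{S}_q\geq\mathcal{R}_q$. The last two cannot increase when outcomes are merged, which is the usual route to two-point extremizers.

Hybrid divergence lacks this property. On a finite space, the value $a=K_q$ is the root of $\int\phi(p/p_0)\,\ud P_0=0$, where $\phi(f)=f^q(\ln f-a)$. We have
\begin{equation}
\phi''(f)=f^{q-2}\left[q(q-1)(\ln f-a)+2q-1\right],
\end{equation}
which is negative for small $f$. Take an outcome with such a likelihood ratio $f$ and split it into two outcomes of equal $P_0$-probability with ratios $f\pm\epsilon$. For small $\epsilon$ the integral becomes negative, so the finer pair has the \emph{smaller} hybrid divergence.

\subsection{Range of positivity}\label{sec:pos}
Since $v$ is strictly increasing, Eq.~(\ref{eq:norm}) gives $K_q,K_q^*>0$ for all $q\geq1$.

Now let $1/2\leq q<1$ and put $k=-2\ln Z(1/2)=2\ln\cosh x$. Then $K_q\geq v(1/2)>2\int_0^{1/2}v\,\ud t=-k$, and by symmetry $K_q^*>-k$. Also $K_q+K_q^*\geq0$. Thus either both numbers are non-negative and $d_q\geq0$, or the smaller one equals $-s$ with $0<s<k$ and
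\begin{equation}
d_q\geq\frac{\varphi_q(-s)+\varphi_q(s)}{2}=-\frac{\cosh[(1-q)s]-1}{1-q}\,.
\end{equation}
On the other hand, the distributions $P_0=(\cos^2\delta,\sin^2\delta)$ and $P=(\cos^2(\delta+\ell/2),\sin^2(\delta+\ell/2))$ are at distance $\ell$ for small $\delta>0$. As $\delta\to0$, the second outcome stops contributing to $v(t)$ for $0<t<1$, so $K_q\to-k$ and $K_q^*\to k$. Consequently, at every fixed distance,
\begin{equation}\label{eq:negative}
\inf d_q=-\frac{\cosh\left[2(1-q)\ln\cosh x\right]-1}{1-q}<0\qquad\mathrm{for}\ \ \tfrac12\leq q<1\,.
\end{equation}
The example also shows that $\mathcal{D}_q$ takes both signs for every $0<q<1$. The range of positivity is therefore $q\geq1$, and not $q\geq1/2$ as indicated in Ref.~\cite{CK}.

%======================================================================
\section{Extremal distributions of hybrid divergence}\label{sec:extremal}
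%======================================================================
We call a pair \emph{binary} if its measure $\nu$ consists of two atoms, and we identify pairs with the same $\nu$. A tilde marks quantities belonging to a binary pair. Our method is to count zeros, as in the theory of Chebyshev systems~\cite{KS}. That theory concerns functionals linear in $\nu$. The escort mean is a ratio of two such functionals, so we count the zeros of a Wronskian. Two-point extremizers for related tilted means under moment constraints were found by Pinelis~\cite{Pinelis}.

\subsection{Crossings of escort means}
Let $\tilde\nu$ have atoms $y_1<y_2$, put $L=y_2-y_1$, and let $\nu\neq\tilde\nu$. Then $\nu$ is not concentrated on $\{y_1,y_2\}$, because $Z(0)=Z(1)=1$ determines the weights of two given atoms. The function
\begin{equation}
N(t)=e^{-(y_1+y_2)t}\,Z\tilde Z\,(v-\tilde v)
\end{equation}
is continuous on $I$ and has the sign of $v-\tilde v$. In the interior of $I$ we have $Z\tilde Z(v-\tilde v)=Z'\tilde Z-Z\tilde Z'$. Using $\tilde Z''=(y_1+y_2)\tilde Z'-y_1y_2\tilde Z$, we get
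\begin{equation}
N'(t)=e^{-y_2t}\,\tilde Z(t)\,H(t)\,,\qquad H(t)=\int(y-y_1)(y-y_2)\,e^{(y-y_1)t}\,\ud\nu(y)\,.
\end{equation}
With $z=e^{Lt}$ and $\lambda=(y-y_1)/L$, this gives
\begin{equation}
H=L^2\int\lambda(\lambda-1)z^\lambda\,\ud\nu\,,\qquad \frac{\ud^2H}{\ud z^2}=L^2\int\lambda^2(\lambda-1)^2z^{\lambda-2}\,\ud\nu>0\,.
\end{equation}
So $H$ is strictly convex in $z$.

Suppose that $v=\tilde v$ at three points $t_1<t_2<t_3$ of $I$. By Rolle's theorem, $H$ vanishes at some $s_1\in(t_1,t_2)$ and $s_2\in(t_2,t_3)$. By convexity, it is negative between them and positive outside. Hence $N$ strictly increases up to $s_1$, strictly decreases up to $s_2$, and strictly increases afterwards. Each piece contains one of the zeros $t_i$. We conclude that, for $t\in I$,
\begin{equation}\label{eq:cross}
\mathrm{sign}\left[v(t)-\tilde v(t)\right]=\mathrm{sign}\left[(t-t_1)(t-t_2)(t-t_3)\right].
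\end{equation}
In particular, an escort mean meets a different binary escort mean at most three times.

\subsection{Binary pair with prescribed divergences}
Fix $r\geq1$ and $a,b>0$. We construct a binary pair with $\tilde K_r=a$ and $\tilde K_r^*=b$. Put $S=a+b$ and place the atoms at $y_2=a+u$ and $y_1=-b-w$, where $u,w>0$, so that $L=S+u+w$. The escort mean of a probability measure on these atoms satisfies
\begin{equation}\label{eq:logistic}
\frac{\tilde v(t)-y_1}{y_2-\tilde v(t)}=Ce^{Lt}\,,
\end{equation}
where $C$ is the ratio of the two weights. The conditions $\tilde v(r)=a$ and $\tilde v(1-r)=-b$ read $Ce^{Lr}=(S+w)/u$ and $Ce^{L(1-r)}=w/(S+u)$. They are compatible exactly when
\begin{equation}\label{eq:eta}
\eta(u)+\eta(w)=(2r-1)S\,,\qquad \eta(u)=\ln(1+S/u)-(2r-1)u\,.
\end{equation}
The function $\eta$ is a decreasing homeomorphism of $(0,\infty)$ onto $\mathbb{R}$. Thus Eq.~(\ref{eq:eta}) defines a continuous function $w(u)$ which decreases from $\infty$ to $0$.

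It remains to satisfy Eq.~(\ref{eq:norm}), which for a probability measure is equivalent to $\tilde Z(1)=1$. For $0<t<1$ we have $-b\leq\tilde v(t)\leq a$, and Eq.~(\ref{eq:logistic}) gives
\begin{equation}
0<\tilde v(t)+b+w\leq L\,\frac{S+w}{u}\,e^{-L(r-t)}\,,\qquad
0<a+u-\tilde v(t)\leq L\,\frac{S+u}{w}\,e^{-L(t+r-1)}\,.
\end{equation}
Hence $\tilde v(t)\to-b$ as $u\to\infty$, and $\tilde v(t)\to a$ as $u\to0$. By dominated convergence, $\int_0^1\tilde v\,\ud t$ is continuous in $u$ and has the same limits. It therefore vanishes for some $u$, which gives the required pair.

\subsection{Extremal property}
Let $\nu\neq\tilde\nu$ describe any other pair with $K_r=a$ and $K_r^*=b$. Then $v-\tilde v$ vanishes at $1-r$ and at $r$. By Eq.~(\ref{eq:norm}), it also vanishes at some $\tau\in(0,1)$. So Eq.~(\ref{eq:cross}) applies with $(t_1,t_2,t_3)=(1-r,\tau,r)$, and we can read off the sign of $v-\tilde v$ at $t=q$ and $t=1-q$. If one of these points lies outside $I$, then $q>r$ and the corresponding divergence is infinite.

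Furthermore, $\ln Z-\ln\tilde Z$ vanishes at $0$ and $1$, increases on $(0,\tau)$ and decreases on $(\tau,1)$. Thus $Z(1/2)>\tilde Z(1/2)$. This also proves that $\tilde\nu$ is unique, since for a second binary solution we could exchange the roles of the two measures. We have obtained the central result of the paper.

\emph{For every $r\geq1$ and $a,b>0$, there is exactly one binary pair with $\tilde K_r=a$ and $\tilde K_r^*=b$. Every other pair with $K_r=a$ and $K_r^*=b$ satisfies}
\begin{equation}\label{eq:main}
\ell<\tilde\ell\,,\qquad
\begin{cases}
K_q>\tilde K_q\ \ \mathrm{and}\ \ K_q^*>\tilde K_q^* & \mathrm{for\ all}\ q>r\,,\\[2pt]
K_q<\tilde K_q\ \ \mathrm{and}\ \ K_q^*<\tilde K_q^* & \mathrm{for\ all}\ 1\leq q<r\,.
\end{cases}
\end{equation}

\subsection{Joint ranges}\label{sec:range}
Let us show that there are no further restrictions on $\ell$, or on the two divergences of a given higher order. A probability measure $\nu$ describes a pair with $K_r=a$ and $K_r^*=b$ if and only if the functions
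\begin{equation}
\gamma_1(y)=e^y-1\,,\qquad \gamma_2(y)=(y-a)e^{ry}\,,\qquad \gamma_3(y)=-(y+b)e^{(1-r)y}
\end{equation}
have zero mean under $\nu$. For any finite list of functions $\gamma_i$, we apply the separation theorem to the origin and the convex hull of the curve $(\gamma_i(y))_i$. It gives an alternative. Either all $\gamma_i$ have zero mean under some finitely supported probability measure, or $\Gamma=\sum_ic_i\gamma_i\geq0$ on $\mathbb{R}$ for some non-zero vector $c$. We exclude the second case twice.

First, take $0<l<\tilde\ell$ and add $\gamma_4=\cos(l/2)-e^{y/2}$. The limits $y\to\pm\infty$ give $c_2,c_3\geq0$. Integrating $\Gamma$ against $\tilde\nu$ gives $c_4[\cos(l/2)-\cos(\tilde\ell/2)]\geq0$, so $c_4\geq0$. Now
\begin{equation}
0\leq\Gamma(0)=-c_2a-c_3b-c_4\left[1-\cos(l/2)\right]
\end{equation}
forces $c_2=c_3=c_4=0$. Since $\gamma_1$ changes sign, also $c_1=0$.

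Second, take $q>r$, $a'>\tilde K_q$ and $b'>\tilde K_q^*$, and add instead $\gamma_4=(y-a')e^{qy}$ and $\gamma_5=-(y+b')e^{(1-q)y}$. The limits $y\to\pm\infty$ give $c_4,c_5\geq0$. Both new functions have negative mean under $\tilde\nu$, so $c_4=c_5=0$. Then the limits give $c_2,c_3\geq0$, and $\Gamma(0)\geq0$ leads to $c=0$ as before.

Together with Eq.~(\ref{eq:main}), this determines both ranges. \emph{Among pairs with $K_r=a$ and $K_r^*=b$, the Fisher-Rao distance takes exactly the values in $(0,\tilde\ell\,]$. For each $q>r$, the finite values of $(K_q,K_q^*)$ form exactly the set}
\begin{equation}\label{eq:range}
\bigl\{(\tilde K_q,\tilde K_q^*)\bigr\}\ \cup\ \bigl((\tilde K_q,\infty)\times(\tilde K_q^*,\infty)\bigr)\,.
\end{equation}

%======================================================================
\section{Hybrid divergence and Fisher-Rao distance}
%======================================================================
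For the symmetrized divergence, the extremal values can be written explicitly. They come from the \emph{symmetric pair}
\begin{equation}\label{eq:sym}
P=\frac{(e^{x},e^{-x})}{2\cosh x}\,,\qquad P_0=\frac{(e^{-x},e^{x})}{2\cosh x}\,,
\end{equation}
for which $Z(t)=\cosh[(2t-1)x]/\cosh x$ and $K_q=K_q^*=2x\tanh(mx)$. Its parameter $x$ agrees with Eq.~(\ref{eq:x}).

\subsection{Minimal divergence at given distance}
For an arbitrary pair and $q\geq1$, define $\xi_q\in(0,\infty]$ by
\begin{equation}
J_q=2\xi_q\tanh(m\xi_q)\,.
\end{equation}
For the symmetric pair, $\xi_q=x$ for all $q$. We show that in general $\xi_q$ is at least $x$ and grows with $q$.

Consider first a binary pair. Its partition function has the form $Z(t)=e^{c_0+c_1t}\cosh[(2t-1)h+\alpha]$ with $h>0$. If $\alpha=0$, then $Z(0)=Z(1)$ forces $c_1=0$ and the pair is symmetric, so let $\alpha\neq0$. From $\cosh^2x=Z(0)Z(1)/Z(1/2)^2$ and from the definition of $J_q$, we find
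\begin{equation}\label{eq:binary}
\sinh x=\frac{\sinh h}{\cosh\alpha}\,,\qquad J_q=\frac{2h\sinh(2hm)}{\cosh(2hm)+\cosh2\alpha}\,.
\end{equation}
Thus $x<h$. Since $h\coth h$ is increasing, $J_1=2h\coth h\,\tanh^2x>2x\tanh x$, i.e., $\xi_1>x$.

Next, fix $r\geq1$ and write $\xi=\xi_r$. Eq.~(\ref{eq:binary}) gives $J_r<2h\tanh[(2r-1)h]$, so $\xi<h$. After clearing positive factors, $J_q-2\xi\tanh(m\xi)$ has the sign of
\begin{equation}
(h-\xi)\,\frac{\sinh[(2h+\xi)m]}{\sinh(\xi m)}+(h+\xi)\,\frac{\sinh[(2h-\xi)m]}{\sinh(\xi m)}-2\xi\cosh2\alpha\,.
\end{equation}
Both ratios strictly increase with $m$, because $2h\pm\xi>\xi$ and $z\coth z$ is increasing. The expression vanishes at $q=r$, so it is positive for $q>r$. This means $\xi_q>\xi_r$.

A general pair is handled by Eq.~(\ref{eq:main}). If $J_1$ is finite, the binary pair matched at order $1$ gives $x\leq\tilde x\leq\tilde\xi_1=\xi_1$. If $J_r$ is finite, the binary pair matched at order $r$ gives $\xi_r=\tilde\xi_r\leq\tilde\xi_q\leq\xi_q$. If $J_r$ is infinite, so is $J_q$. Therefore, for every pair,
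\begin{equation}\label{eq:chain}
x\leq\xi_r\leq\xi_q\qquad\mathrm{for}\ \ 1\leq r\leq q\,,
\end{equation}
and $x=\xi_r$ only for the symmetric pair.

Finally, $\varphi_q$ is convex for $q\geq1$, so $d_q\geq\varphi_q(J_q)$. \emph{For every $q\geq1$ and every pair, we thus have}
\begin{equation}\label{eq:envelope}
d_q\ \geq\ \Phi_q(\xi_1)\ \geq\ \Phi_q(x)\,,\qquad
\Phi_q(x)=\frac{\exp\left\{2(q-1)\,x\tanh[(2q-1)x]\right\}-1}{q-1}\,,
\end{equation}
\emph{where $\Phi_1(x)=2x\tanh x$ and $\xi_1=\Phi_1^{-1}(d_1)$. The equality $d_q=\Phi_q(x)$ holds exactly for the symmetric pair.}

So $\Phi_q(x)$ is the minimum of $d_q$ at given Fisher-Rao distance, and $\Phi_q(\xi_1)$ is its minimum at given $d_1$. Every value above $\Phi_q(x)$ also occurs at that distance, by Section~\ref{sec:range} with $r=q$ and $a=b$. For $q=1$, Eq.~(\ref{eq:envelope}) compares two $f$-divergences and falls within the known theory~\cite{HV,GSS}.

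\subsection{Global form of the metric relation}
We can now decide when Eq.~(\ref{eq:local}) extends to an inequality. The Appendix shows that
\begin{equation}\label{eq:elementary}
\Phi_q(x)>(2q-1)\,\Phi_1(x)\qquad\mathrm{for}\ \ q\geq\tfrac32,\ \ x>0\,.
\end{equation}
Applied at $\xi_1$, it gives $d_q\geq m\,d_1$ for these $q$. The bound $d_1\geq\ell^2/2$ is known~\cite{Crooks}. It also follows from Eq.~(\ref{eq:envelope}), since $\ell/2=\int_0^x\mathrm{sech}\,s\,\ud s\leq\sqrt{x\tanh x}$ by the Cauchy-Schwarz inequality.

For the symmetric pair, both $d_1$ and $\ell^2/2$ equal $2x^2-\frac23x^4+\mathcal{O}(x^6)$, while $d_q=2mx^2+\frac13m^2(m-3)x^4+\mathcal{O}(x^6)$. Hence both $d_q-m\,d_1$ and $d_q-m\ell^2/2$ equal
\begin{equation}
\frac{m(m-1)(m-2)}{3}\,x^4+\mathcal{O}(x^6)\,,
\end{equation}
which is negative for small $x$ when $1<q<3/2$. For $1/2\leq q<1$, even $d_q\geq0$ fails by Eq.~(\ref{eq:negative}). \emph{Consequently, for $q\geq1/2$, each of the inequalities}
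\begin{equation}\label{eq:global}
d_q\geq(2q-1)\,d_1\,,\qquad d_q\geq\frac{2q-1}{2}\,\ell^2
\end{equation}
\emph{holds for all pairs if and only if $q=1$ or $q\geq3/2$.}

Two comments are in order. First, the constants cannot be increased, as the expansion shows, and $(2q-1)\ell^2$ is precisely the squared geodesic distance of the metric induced by $d_q$. Second, in the gap $1<q<3/2$ the sharp bound~(\ref{eq:envelope}) still holds. The best constants $c$ in $d_q\geq c\,d_1$ and $d_q\geq c\,\ell^2$ are then $\inf_{x>0}\Phi_q(x)/\Phi_1(x)$ and $\inf_{x>0}\Phi_q(x)/(2\arctan\sinh x)^2$, respectively.

\subsection{Close distributions}
By Eq.~(\ref{eq:range}), an upper bound on $J_q$ in terms of $J_1$ needs an extra assumption. Let $q>1$ and suppose that $Y$ takes values in an interval of length $\Omega$. Then $2\xi_1\tanh[(2t-1)\xi_1]\leq J_t\leq\Omega/2$ for all $t\geq1$, and $t\to\infty$ gives $\xi_1\leq\Omega/4$. By Eq.~(\ref{eq:chain}), $J_q/J_1\geq\tanh(m\xi_1)/\tanh\xi_1$. This ratio decreases with $\xi_1$, because $z/\sinh z$ is decreasing.

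For the opposite direction, we put $v(q)-v(1-q)$ over a common denominator and symmetrize in the two integration variables. With $\omega=y-y'$ and $\ud\pi=e^{(y+y')/2}\ud\nu(y)\,\ud\nu(y')$,
\begin{equation}
2J_q=\frac{\int\omega\sinh(m\omega/2)\,\ud\pi}{\int\cosh(m\omega/2)\,\ud\pi}\,.
\end{equation}
The denominator increases with $m$, and $\sinh(m\omega/2)/\sinh(\omega/2)$ increases with $|\omega|\leq\Omega$. Altogether,
\begin{equation}\label{eq:twosided}
\frac{\tanh(m\Omega/4)}{\tanh(\Omega/4)}\ \leq\ \frac{J_q}{J_1}\ \leq\ \frac{\sinh(m\Omega/2)}{\sinh(\Omega/2)}\,.
\end{equation}
Both bounds are sharp: take $h=\Omega/4$ in Eq.~(\ref{eq:binary}), with $\alpha=0$, resp.\ $\alpha\to\infty$. Since $J_1\leq\Omega^2/8$ and $0<K_q,K_q^*<2J_q$, we also get $d_q=(2q-1)\,d_1\,[1+\mathcal{O}(\Omega^2)]$ as $\Omega\to0$, uniformly over all such pairs. For parametric families with locally bounded score, this recovers $g^q=(2q-1)g^1$ with an error estimate.

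\subsection{Cram\'er-Rao and Pinsker bounds}
Let a statistic have finite standard deviations $\sigma,\sigma_0$ under $P,P_0$, and let its two means differ by $\Delta\neq0$. Theorem~1 of Ref.~\cite{Nishiyama1} states, in our notation, that $|\Delta|\leq(\sigma+\sigma_0)\tan(\ell/2)$, with equality on two-point spaces. The total variation $V=\frac12\int|p-p_0|\,\ud\mu$ obeys the classical bound $V\leq\sin(\ell/2)$, with equality for the symmetric pair. Since $\tan(\ell/2)=\sinh x$ and $\sin(\ell/2)=\tanh x$, Eqs.~(\ref{eq:main}) and (\ref{eq:envelope}) give, for $q\geq1$ and finite $d_q$,
\begin{equation}\label{eq:cr}
\sigma+\sigma_0\ \geq\ |\Delta|\cot\frac{\tilde\ell}{2}\ \geq\ \frac{|\Delta|}{\sinh\Phi_q^{-1}(d_q)}\,,\qquad V\leq\tanh\Phi_q^{-1}(d_q)\,.
\end{equation}
Here $\tilde\ell$ belongs to the binary pair matched at order $q$. The first bound is attained for all values of the two directed divergences, and the other two for every value of $d_q$.

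For an unbiased estimator in a regular family with Fisher information $F$, we have $\Delta=\ud\theta$ and $\Phi_q^{-1}(d_q)\simeq\sqrt F\,|\ud\theta|/2$. The factor $2q-1$ cancels, and Eq.~(\ref{eq:cr}) becomes $\sigma^2\geq1/F$. This answers the question raised in Ref.~\cite{CK} for the ordinary standard deviation: the best bound expressible through $d_q$ is Eq.~(\ref{eq:cr}), and locally it coincides with the classical one.

%======================================================================
\section{Average hybrid divergence}
%======================================================================
The average hybrid entropy of Ref.~\cite{CK} corresponds to the divergence $\mathcal{A}_m=\mathcal{D}_{(m+1)/2}$, which has the same metric as $\mathcal{R}_m$ and $\mathcal{S}_m$. We can now compare the three at finite distance. Let $m>1$. Inserting $J_t\geq2x\tanh[(2t-1)x]$ into Eq.~(\ref{eq:renyi}) and using the convexity of $\varphi_m$, we see that the symmetric pair also minimizes the symmetrized R\'enyi and Tsallis divergences. Analogous results at given total variation are in Refs.~\cite{Salazar,FYK}. The three minima are listed in Table~\ref{tab}.

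\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c||c|}
\hline
Divergence & Minimum of the symmetrized divergence\\
\hline\hline
R\'enyi & $M_{\mathcal R}=\dfrac{1}{m-1}\ln\dfrac{\cosh[(2m-1)x]}{\cosh x}$\\
\hline
Average hybrid & $M_{\mathcal A}=\dfrac{2}{m-1}\left(e^{(m-1)x\tanh(mx)}-1\right)$\\
\hline
Tsallis & $M_{\mathcal S}=\dfrac{1}{m-1}\left(\dfrac{\cosh[(2m-1)x]}{\cosh x}-1\right)$\\
\hline
\end{tabular}
\caption{Exact minima of three symmetrized divergences of order $m>1$ at Fisher-Rao distance $\ell$, where $\cosh x=1/\cos(\ell/2)$. All are attained by the pair~(\ref{eq:sym}).}
\label{tab}
\end{center}
\end{table}

The value $M_{\mathcal R}$ is the average of the concave function $2x\tanh[(2t-1)x]$ over $1\leq t\leq m$. It is therefore at most the midpoint value $2x\tanh(mx)$, which is less than $M_{\mathcal A}$. Next, put $z=(m-1)x$ and $T=\tanh(mx)>\tanh z$. The addition formulas for $\cosh(mx\pm z)$ give
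\begin{equation}
M_{\mathcal S}=\frac{2}{m-1}\left(\frac{1}{1-T\tanh z}-1\right),\qquad M_{\mathcal A}=\frac{2}{m-1}\left(e^{zT}-1\right).
\end{equation}
The function $-T^{-1}\ln(1-T\tanh z)$ increases with $T$, so it exceeds $2\ln\cosh z/\tanh z$. The latter is at least $z$, because $\ln\cosh z=\int_0^z\tanh s\,\ud s\geq\frac z2\tanh z$ by concavity. Hence
\begin{equation}
M_{\mathcal R}<M_{\mathcal A}<M_{\mathcal S}\qquad\mathrm{for}\ \ m>1,\ \ x>0\,.
\end{equation}
In Ref.~\cite{CK}, the intermediate position of average hybrid entropy was shown for its maximum. We see that it also holds for the minimal divergence at every distance.

%======================================================================
\section{Conclusions}
%======================================================================
The relation between hybrid divergence and the Fisher metric is the infinitesimal case of an exact global statement. For orders at least one, the forward and reverse divergences determine a binary pair which bounds the Fisher-Rao distance and the hybrid divergences of all other such orders. The proof replaces monotonicity under coarse-graining, which fails here, by the three-crossing property of escort means. The symmetrized divergence has regimes that the metric does not reveal. It can be negative for $1/2\leq q<1$. It is positive but can fall below its quadratic approximation for $1<q<3/2$. It always dominates that approximation for $q=1$ and $q\geq3/2$. We have not determined the largest value of $d_q$ at given distance for $q<1$, and the optimal constants for $1<q<3/2$ are given only as infima of explicit functions of one variable.

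\appendix

%======================================================================
\section{Inequality for the symmetric pair}
%======================================================================
Here we prove Eq.~(\ref{eq:elementary}). For fixed $x>0$, put
\begin{equation}
E=(m-1)\,x\tanh(mx)\,,\qquad G(m)=\frac{e^E-1}{m(m-1)}\,.
\end{equation}
Since $\Phi_q(x)=2mG(m)$, we need $G(m)>x\tanh x$ for $m\geq2$.

We start with $m=2$. Let $s=\tanh^2x$ and $u=2x\tanh x$. From $2k+1\leq3^k$ we get
\begin{equation}
u=2\sum_{k\geq0}\frac{s^{k+1}}{2k+1}\geq\frac{6s}{3-s}\,,\qquad\mathrm{i.e.,}\qquad\frac{6+4u}{6+u}\geq1+s\,.
\end{equation}
The function $u(6+u)/(6+4u)-\ln(1+u)$ vanishes at $u=0$ and has derivative $u^3/[(1+u)(3+2u)^2]>0$. Therefore
\begin{equation}
\ln(1+u)<\frac{u(6+u)}{6+4u}\leq\frac{u}{1+s}=x\tanh2x\,,
\end{equation}
which is $G(2)>x\tanh x$.

It remains to show that $G$ increases for $m\geq2$. With $w=mx$,
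\begin{equation}
m\,\frac{G'(m)}{G(m)}=\frac{E}{1-e^{-E}}\left(\frac{m}{m-1}+\frac{2w}{\sinh2w}\right)-\frac{m}{m-1}-1\,.
\end{equation}
We have $E/(1-e^{-E})=\frac E2+\frac E2\coth\frac E2\geq1+\frac E2$ and $E=\frac{m-1}{m}\,w\tanh w\geq\frac12w\tanh w$. Thus
\begin{equation}
m\,\frac{G'(m)}{G(m)}\geq\frac{w\tanh w}{2}+\frac{2w}{\sinh2w}+\frac{w^2}{4\cosh^2w}-1\,.
\end{equation}
Multiplied by $8\sinh w\cosh^2w$, the right-hand side becomes
\begin{equation}
w\cosh3w+7w\cosh w+2w^2\sinh w-2\sinh3w-2\sinh w=\sum_{n\ \mathrm{odd}}b_n\frac{w^n}{n!}\,,
\end{equation}
where $b_n=(n-6)3^{n-1}+2n^2+5n-2$. Here $b_1=0$, $b_3=4$, $b_5=-8$, $b_7=860$, and all later coefficients are positive. The sum is therefore at least
\begin{equation}
w^3\left(\frac23-\frac{w^2}{15}+\frac{43\,w^4}{252}\right)>0\,,
\end{equation}
since the quadratic in $w^2$ has negative discriminant. Hence $G(m)\geq G(2)>x\tanh x$ for all $m\geq2$.

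\end{document}
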